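\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cF}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\ad}{ad}

\title{The period map in deformation quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The character map carries the Hodge filtration on the periodic cyclic homology of a quantized complex manifold to a filtration on de Rham cohomology, the period of the quantization. We compute this period in closed form for every holomorphic Poisson structure $\pi$ on every compact K\"ahler manifold, with no condition on the rank of $\pi$ or on the canonical bundle. All higher corrections to the naive exponential formula vanish. Moreover, the Weyl element of the Lefschetz group $\mathrm{SL}_2$ identifies the result with the period of the gerbe with class $\frac12\iota_\pi\omega^2$, where $\omega$ is the K\"ahler form. The duality between noncommutative and gerby deformations, known for tori and K3 surfaces, therefore holds on all compact K\"ahler manifolds at the level of Hodge structures. We deduce a formula for the periods of all generalized deformations in terms of ordinary periods, and an exact formula for the periods of the Goto--Hitchin deformations. The duality also holds for the intersection cohomology of singular Poisson subvarieties.
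\end{abstract}

\maketitle

\section{Introduction}

Cattaneo, Felder and Willwacher \cite{CFW} proved that the character map, from the periodic cyclic homology of a quantized Poisson manifold to de Rham cohomology, is flat for the Gauss--Manin connection. The periodic cyclic homology itself is thus independent of the Poisson structure. On a complex manifold it carries a Hodge filtration, which does depend on it. The position of this filtration is the \emph{period} of the quantization. Periods of this kind underlie the work of Barannikov \cite{Bar} on extended moduli spaces and the noncommutative Hodge theory of \cite{Kon,KKP}.

The first derivative of the period map in the direction of a Poisson structure $\pi$ is the contraction with $\pi$. The higher derivatives involve secondary operations, built from $\pi$ and a Green operator. They are absent for simple reasons on tori and on surfaces, and for symplectic manifolds there is a direct formula for the period \cite{Kon}. For tori and K3 surfaces the answer has a further symmetry: it is Fourier dual to the period of a gerbe \cite{GLO,BBP,Huy}. Lindberg and Pym \cite{LP} have developed the Hodge theory of log Poisson manifolds and expressed their ``quantum parameters'' by exponential maps. Baraglia \cite{Bara} has studied period maps of generalized complex manifolds. We know of no earlier computation of the whole period map for an arbitrary Poisson structure.

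Here we carry out this computation on compact K\"ahler manifolds (Theorem \ref{t-1}) and extend it to deformations that mix Poisson structures, complex structures and gerbes (Theorem \ref{t-2}). The idea is to apply the $B$-field $s\omega$ to the Poisson structure $\pi/s^2$. As $s\to\infty$ the result converges to a gerbe. The periods of this family then define a map from $\mathbb P^1$ to a flag variety, and the hard Lefschetz theorem forces a twist of this map to be constant.

Several ingredients are known. The conjugation by $e^{\iota_\pi}$ and the degeneration of the associated spectral sequence appear in \cite{ST,CFW,DSV}. The action of $B$-fields on Poisson structures, and the form $\iota_\pi\omega^2$, are basic to the work of Goto \cite{Goto}, Hitchin \cite{Hit} and Gualtieri \cite{Gua}. K\"ahler classes are used to relate Poisson structures to holomorphic two-forms in \cite{DPPT}. The use of the Lefschetz $\mathrm{SL}_2$ to control operators of negative degree goes back to \cite{Del}; see also \cite{LL}.

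The remainder of the Introduction contains the definitions and statements. Section \ref{s-2} treats the classical examples. The main results are proved in Sections \ref{s-3} and \ref{s-4}, and the singular case in Section \ref{s-5}. Section \ref{s-6} relates them to the index theorem.

\subsection{The period map}\label{ss-1}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$. Write $A=\bigoplus A^{p,q}$ for its algebra of smooth complex forms and $H=\bigoplus H^{p,q}$ for its cohomology. We fold the Hodge filtration as is customary in cyclic homology:
\[
F^k=\bigoplus_{p-q\geq k,\ \ p-q\equiv k\ (2)}A^{p,q}.
\]
Then $F^{k+2}\subset F^k$, $F^jF^k\subset F^{j+k}$ and $dF^k\subset F^{k-1}$. The letter $F$ also denotes the corresponding filtration of $H$ and all extensions of scalars.

Let $S$ be a commutative $\C$-algebra with a nilpotent ideal $J$. A filtration $\cF$ of $A\otimes S$ is \emph{admissible} if
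\begin{itemize}
\item $\cF=gF$ for an even $S$-linear automorphism $g\equiv1 \bmod J$, and
\item $d\cF^k\subset\cF^{k-1}$ for all $k$.
\end{itemize}
Its \emph{period} is the filtration
\[
\Phi(\cF)^k=\operatorname{im}\bigl(\cF^k\cap\ker d\longrightarrow H\otimes S\bigr).
\]

Now let $R$ be an Artin local $\C$-algebra with maximal ideal $\fm$, let $T$ be the holomorphic tangent bundle, and consider
\[
\varepsilon=\pi+\mu+\beta\in\bigl(A^{0,0}(\wedge^2T)\oplus A^{0,1}(T)\oplus A^{0,2}\bigr)\otimes\fm .
\]
It acts on forms by $\iota_\varepsilon=\iota_\pi+\iota_\mu+\beta\wedge$. The three summands commute, and each lowers $p-q$ by two. By the Cartan calculus, $e^{\iota_\varepsilon}F$ is admissible exactly when
\[
[\pb,\iota_\varepsilon]+\tfrac12[[\p,\iota_\varepsilon],\iota_\varepsilon]=0 .
\]
This is the Maurer--Cartan equation for $\varepsilon$. We call its solutions \emph{generalized deformations} and set
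\[
\Phi_\varepsilon=\Phi(e^{\iota_\varepsilon}F).
\]
For $\varepsilon=\mu$ this is the ordinary Hodge filtration of a deformation of the complex structure. For a closed $\varepsilon=\beta$ it is $e^{[\beta]}F$, the Hodge filtration twisted by a gerbe. If $\pi$ is a holomorphic Poisson structure, the same formula defines $\Phi_{t\pi}$ for every $t\in\C$.

Under the character map, $\Phi_\varepsilon$ corresponds to the Hodge filtration on the periodic cyclic homology of the noncommutative deformation attached to $\varepsilon$, up to a fixed characteristic class. The compatibility with the Gauss--Manin connection behind this statement is \cite[Theorem 1.3]{CFW}; for the holomorphic setting see \cite{Bar,Kon,LP,Tu}. We use this dictionary only as an interpretation. Every statement below is about the filtration $\Phi_\varepsilon$ just defined.

\subsection{Poisson structures and gerbes}\label{ss-2}
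Let $\omega$ be a K\"ahler form. On $H$ put $L=[\omega]\wedge$ and $\sh=\deg-n$, and let $\Lambda$ be the operator of degree $-2$ with $[L,\Lambda]=\sh$. These operators integrate to an action of $\mathrm{SL}_2$ which preserves $p-q$. Its Weyl element
\[
w=e^{L}e^{-\Lambda}e^{L}
\]
maps $H^{p,q}$ onto $H^{n-q,n-p}$. It is real, and it is rational if $[\omega]$ is.

A holomorphic Poisson structure $\pi$ gives two objects. One is the operator
\[
I_\pi\colon H^{p,q}\to H^{p-2,q}
\]
induced by $\iota_\pi$ on Dolbeault cohomology. The other is the $\pb$-closed $(0,2)$-form
\[
\theta=\tfrac12\,\iota_\pi\omega^2,
\]
whose class we regard as an element $[\theta]\in H^{0,2}\subset H$.

\begin{thm}\label{t-1}
Let $\pi$ be a holomorphic Poisson structure on a compact K\"ahler manifold. For every $t\in\C$,
\[
\Phi_{t\pi}=e^{tI_\pi}F=w^{-1}e^{t[\theta]}F .
\]
In particular, $w$ is an isomorphism from the Hodge structure of the quantization in the direction $\pi$ to that of the gerbe in the direction $[\theta]$.
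\end{thm}

The first equality is not formal, because $\iota_\pi$ neither commutes with $d$ nor preserves harmonic forms. It is equivalent to the vanishing of a two-parameter family of secondary operations; see Corollary \ref{c-massey}.

\begin{corollary}\label{c-1}
The following are equivalent:
\begin{enumerate}
\item $\Phi_{t\pi}=F$ for one $t\neq0$;
\item $\Phi_{t\pi}=F$ for all $t$;
\item $[\theta]=0$;
\item $\iota_\pi\sigma=0$ for every holomorphic two-form $\sigma$.
\end{enumerate}
\end{corollary}

\subsection{Arbitrary deformations}\label{ss-3}
If a class in $H^2\otimes R$ reduces modulo $\fm$ to a K\"ahler class, it satisfies the hard Lefschetz theorem by Nakayama's lemma. It therefore defines an $R$-linear action of $\mathrm{SL}_2$ on $H\otimes R$, and a Weyl element.

\begin{thm}\label{t-2}
Let $\varepsilon$ be a generalized deformation of $X$ over $R$. There are a deformation $\mu$ of the complex structure of $X$ over $R$ and a class $[B]\in H^{0,2}\otimes\fm$ with the following property. Let $w$ be the Weyl element of any class in $\Phi_\mu^0\cap(H^2\otimes R)$ that lifts a K\"ahler class; such classes exist. Then $w\Phi_\mu=\Phi_\mu$, and
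\[
\Phi_\varepsilon=e^{[B]}\,w^{-1}e^{[\Theta]}\,\Phi_\mu
\]
for a class $[\Theta]\in H^2\otimes\fm$.
\end{thm}

The proof constructs $\mu$, $B$ and $\Theta$ explicitly. Thus every noncommutative period comes from an ordinary period by applying the group generated by $B$-fields and the Lefschetz $\mathrm{SL}_2$, whose Lie algebra is studied in \cite{LL}. If $H^2(X,\cO)=0$, then $[B]$ and $[\Theta]$ lie in $\Phi^0_\mu$, and the formula reduces to $\Phi_\varepsilon=\Phi_\mu$.

The two theorems together have a consequence for ordinary complex manifolds. Let $\alpha$ be a closed $(1,1)$-form. The operator $[\alpha\wedge,\iota_\pi]$ is the contraction with an element $\mu_\alpha\in A^{0,1}(T)$. Goto \cite{Goto} (for K\"ahler $\alpha$) and Hitchin \cite{Hit} showed that the Kodaira--Spencer class of $\mu_\alpha$ is unobstructed. Let $K_\alpha\colon H^{p,q}\to H^{p-1,q+1}$ be the operator it induces.

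\begin{corollary}\label{c-2}
There is a formal deformation $\mu(t)=t\mu_\alpha+O(t^2)$ of the complex structure of $X$ whose Hodge filtration is exactly $e^{tK_\alpha}F$.
\end{corollary}

\subsection{Singular Poisson varieties}\label{ss-4}
Suppose that $X$ is projective and $[\omega]$ is rational. Let $Y\subset X$ be an irreducible Poisson subvariety, with arbitrary singularities. In Section \ref{s-5} we define a period $\Phi_{t\pi}(Y)$ on the intersection cohomology $I\!H^\bullet(Y)$, using the de Rham complex of the intersection Hodge module. Let $w_Y$ be the Weyl element of $[\omega]$ on $I\!H^\bullet(Y)$.

\begin{thm}\label{t-3}
For every $t\in\C$ we have $\Phi_{t\pi}(Y)=w_Y^{-1}e^{t[\theta]}F$.
\end{thm}

No resolution of $Y$ compatible with $\pi$ is required. The theorem holds for every pure Hodge module whose filtration is preserved by Hamiltonian vector fields.

\begin{rem}
All our proofs use the hard Lefschetz theorem. They do not determine the extension data in the mixed Hodge structure of a noncompact Poisson variety, which is where parameters such as $q=e^{\hbar}$ are found \cite{Kon,LP}. We do not know whether the analogue of the first equality of Theorem \ref{t-1} holds there in all degrees.
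\end{rem}

\section{Special case: tori and K3 surfaces}\label{s-2}

This section illustrates Theorem \ref{t-1}. It is not used in the proofs.

On a complex torus with a flat metric, $\iota_\pi$ preserves the harmonic forms, so the equality $\Phi_{t\pi}=e^{tI_\pi}F$ is immediate. Up to signs, $w$ is the Fourier transform on the exterior algebra $H$, and it turns contraction into multiplication. The second equality is then the cohomological form of the duality in \cite{BBP}.

On a K3 surface choose the holomorphic two-form $\sigma$ so that $\iota_\pi\sigma=1$. Then $\Phi^2_{t\pi}$ is spanned by $\sigma+t$. We have $w\sigma=\sigma$, $w1=\omega^2/2$ and $\theta\wedge\sigma=\omega^2/2$, so
\[
w(\sigma+t)=\sigma+t\,\omega^2/2=e^{t\theta}\sigma .
\]

The first correction that can occur in general is of order $t^2$. It is the operator
\[
x\longmapsto\text{harmonic part of }\ \iota_\pi\,\pb^*G\,\p\,\iota_\pi x
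\]
on harmonic forms, where $G$ is the Green operator of the $\pb$-Laplacian. It has bidegree $(-3,-1)$, so it is zero on surfaces for degree reasons. Theorem \ref{t-1} implies that it is always zero.

\section{Perturbations of the Hodge filtration}\label{s-3}

Let $i\colon H\to A$ be the inclusion of the harmonic forms, $P\colon A\to H$ the harmonic projection, and $\eta=\pb^*G$. Since $\p$ anticommutes with $\pb^*$ and commutes with $G$,
\begin{equation}\label{e-contr}
Pi=1,\qquad 1-iP=d\eta+\eta d,\qquad \eta^2=0,\quad \eta i=0,\quad P\eta=0 .
\end{equation}
Moreover $i$ and $P$ are chain maps which preserve the degree and $F$, while $\eta$ has degree $-1$ and $\eta F^k\subset F^{k+1}$.

\begin{lemma}\label{l-1}
Let $\cF$ be an admissible filtration over $(S,J)$.
\begin{enumerate}
\item $\Phi(\cF)=\psi F$ for an even automorphism $\psi\equiv1\bmod J$ of $H\otimes S$.
\item The formation of $\Phi(\cF)$ commutes with extension of scalars.
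\item Every exact element of $\cF^{k-1}$ is $d\rho$ for some $\rho\in\cF^k$. If it has coefficients in $J$, then $\rho$ can be chosen with coefficients in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cF=gF$ and $d'=g^{-1}dg=d+\delta$. Then $\delta\equiv0\bmod J$ and $\delta F^k\subset F^{k-1}$. Hence $\eta\delta$ and $\delta\eta$ are nilpotent and preserve $F$. By the homological perturbation lemma (see e.g.\ \cite{Cra}), the maps
\[
i'=(1+\eta\delta)^{-1}i,\qquad P'=P(1+\delta\eta)^{-1},\qquad \eta'=\eta(1+\delta\eta)^{-1}
\]
satisfy \eqref{e-contr} with $d'$ in place of $d$. Also $i'$ and $P'$ are chain maps for the differential $d_H=P\delta i'$ on $H\otimes S$. The maps $i'$ and $P'$ preserve $F$, and $\eta'F^k\subset F^{k+1}$.

Put
\begin{equation}\label{e-psi}
\psi=Pgi'.
\end{equation}
This is a chain map from $(H\otimes S,d_H)$ to $(H\otimes S,0)$. It is congruent to $1$ modulo $J$, hence invertible, and so $d_H=0$.

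If $x\in F^k$ and $d'x=0$, then $x=i'P'x+d'\eta'x$. The class of $gx$ is therefore $\psi P'x\in\psi F^k$. Conversely, for $y\in F^k\subset H\otimes S$ the form $gi'y\in\cF^k$ is closed and has class $\psi y$. This proves (1). Formula \eqref{e-psi} then gives (2).

If $x\in F^{k-1}$ is $d'$-exact, then $P'x=0$ and $x=d'\eta'x$, with $\eta'x\in F^k$. This proves (3).
\end{proof}

For a holomorphic Poisson structure and $g=e^{t\iota_\pi}$ we have $\delta=t[\p,\iota_\pi]$. Here $\eta\delta$ lowers the degree by two, so it is nilpotent even if $t$ is not. The proof of the lemma goes through and shows that, for all $t\in\C$,
\begin{equation}\label{e-poly}
\Phi_{t\pi}=\psi(t)F,\qquad
\psi(t)=\sum_{a,b\geq0}\frac{(-1)^bt^{a+b}}{a!}\,P\,\iota_\pi^a\,\bigl(\eta[\p,\iota_\pi]\bigr)^b\,i .
\end{equation}
The sum is finite, and $\psi(t)-1$ lowers the degree.

Next we show that the component $\beta$ of a generalized deformation can be removed by a closed $B$-field.

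\begin{lemma}\label{l-2}
Let $\varepsilon$ be a generalized deformation over $R$. There are a closed form $B\in A^2\otimes\fm$ with $[B]\in H^{0,2}\otimes\fm$, and a generalized deformation $\pi+\mu$ with no component in $A^{0,2}$, such that
\[
e^{\iota_\varepsilon}F=e^{B}e^{\iota_\pi}F_\mu,\qquad\text{where }F_\mu=e^{\iota_\mu}F .
\]
The filtration $F_\mu$ is admissible, multiplicative, and graded by the degree of forms.
\end{lemma}

\begin{proof}
Let $\fg$ be the Lie algebra of operators on $A$ spanned over $C^\infty(X)$ by the identity and the products of two operators, each of which is the multiplication by a one-form or the contraction with a vector field. The change in $p-q$ gives a grading $\fg=\fg_{-2}\oplus\fg_0\oplus\fg_2$. The summand $\fg_{-2}$ consists of the operators $\iota_\varepsilon$, and the subalgebra $\fg_{\geq0}$ preserves $F$. Since $\fm$ is nilpotent,
\[
\exp(\fg\otimes\fm)=\exp(\fg_{-2}\otimes\fm)\exp(\fg_{\geq0}\otimes\fm).
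\]
So for a closed form $B\in A^2\otimes\fm^j$ we have $e^{-B}e^{\iota_\varepsilon}F=e^{\iota_{\varepsilon'}}F$, where
\[
\varepsilon'\equiv\varepsilon-B^{0,2}\mod\fm^{j+1}.
\]
This filtration is admissible, because $e^{-B}$ commutes with $d$.

Suppose that $\varepsilon=\pi+\mu+\beta$ and that $\beta$ has coefficients in $\fm^j$. We have $e^{\iota_\varepsilon}1=e^\beta$. Admissibility gives
\[
e^{-\iota_\pi-\iota_\mu}d\beta=e^{-\iota_\varepsilon}d\,e^{\iota_\varepsilon}1\in F^{-1}.
\]
The component of type $(0,3)$ reads $\pb\beta=\iota_\mu\p\beta$. Thus $\pb\beta\equiv0\bmod\fm^{j+1}$, and we can write $\beta\equiv B_0+\pb f\bmod \fm^{j+1}$. Here $B_0$ is harmonic of type $(0,2)$, $f$ has type $(0,1)$, and both have coefficients in $\fm^j$. The choice $B=B_0+df$ makes the new $\beta$ vanish modulo $\fm^{j+1}$. After finitely many steps $\beta=0$.

When $\beta=0$, the component of degree $+1$ of $e^{-\iota_\varepsilon}d\,e^{\iota_\varepsilon}$ is $e^{-\iota_\mu}d\,e^{\iota_\mu}$. Since $F$ is graded by degree, this component maps $F^k$ to $F^{k-1}$. Hence $F_\mu$ is admissible. The remaining assertions hold because $\iota_\mu$ is a derivation of degree zero.
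\end{proof}

\section{Duality between Poisson structures and gerbes}\label{s-4}

Let $\pi+\mu$ be a generalized deformation over $R$ with $\beta=0$. By Lemma \ref{l-1}(1), a K\"ahler class lifts to $\Phi_\mu^0$. Taking components of degree two, we obtain a closed form
\[
\omega\in F^0_\mu\cap(A^2\otimes R)
\]
whose class reduces to that K\"ahler class. Fix any such $\omega$. Let $L,\Lambda,\sh,w$ be the operators it defines on $H\otimes R$. Multiplication by $\omega$ commutes with $d$ and preserves $F_\mu$.

Since $\iota_\pi$ is an operator of order two on the exterior algebra, we have
\begin{equation}\label{e-conj}
e^{s\omega}\,\iota_\pi\,e^{-s\omega}=\iota_\pi+sK+s^2\theta .
\end{equation}
Here $K=[\omega,\iota_\pi]$, and $\theta=\frac12[\omega,K]$ is the multiplication by the two-form
\[
\theta=\tfrac12\iota_\pi\omega^2-\omega\,\iota_\pi\omega\in A^2\otimes\fm .
\]
For $\omega$ of type $(1,1)$ this is the form of \ref{ss-2}. The following is the main technical result.

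\begin{proposition}\label{p-main}
The filtration $e^\theta F_\mu$ is admissible, and
\[
\Phi(e^{\iota_\pi}F_\mu)=w^{-1}\,\Phi(e^{\theta}F_\mu).
\]
\end{proposition}

\begin{proof}
Write $\Phi=\Phi(e^{\iota_\pi}F_\mu)$.

\emph{Step 1: a family joining $\pi$ to $\theta$.}
Over $R[z]$ consider the filtration
\[
\cF(z)=\exp\bigl(z^2\iota_\pi+zK+\theta\bigr)F_\mu .
\]
Invert $z$ and put $s=z^{-1}$. The operators $s^{\deg}$ and $e^{s\omega}$ preserve $F_\mu$, and $s^{\deg}\iota_\pi s^{-\deg}=s^{-2}\iota_\pi$. Hence \eqref{e-conj} gives
\begin{equation}\label{e-fam}
\cF(z)=e^{s\omega}\,s^{\deg}\,e^{\iota_\pi}F_\mu\qquad\text{over }R[s,s^{-1}].
\end{equation}
Conjugation by $e^{s\omega}s^{\deg}$ multiplies $d$ by $s$. Therefore $d\cF(z)^k\subset\cF(z)^{k-1}$ over $R[s,s^{-1}]$.

If we write $\cF(z)=g(z)F$, this condition says that the components of $g(z)^{-1}d\,g(z)$ which lower $p-q$ by more than one are zero. These components are polynomial in $z$, so they vanish over $R[z]$ as well. Thus $\cF(z)$ is admissible over $R[z]$. In particular $\cF(0)=e^\theta F_\mu$ is admissible.

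Let $\Phi(z)$ be the period of $\cF(z)$. By Lemma \ref{l-1}(2), $\Phi(0)=\Phi(e^\theta F_\mu)$. By the same lemma and \eqref{e-fam},
\begin{equation}\label{e-per}
\Phi(z)=e^{sL}s^{\sh}\,\Phi\qquad\text{over }R[s,s^{-1}].
\end{equation}

\emph{Step 2: a Bruhat decomposition.}
In $\mathrm{SL}_2$ we have
\[
\begin{pmatrix}1&s\\0&1\end{pmatrix}
\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix}
=
\begin{pmatrix}1&0\\s^{-1}&1\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
On $H\otimes R[s,s^{-1}]$ this reads $e^{sL}s^{\sh}=e^{z\Lambda}\,w\,e^{s\Lambda}$. So \eqref{e-per} becomes
\begin{equation}\label{e-glue}
e^{s\Lambda}\,\Phi=w^{-1}e^{-z\Lambda}\,\Phi(z).
\end{equation}
The left side is defined over $R[s]$ and the right side over $R[z]$.

\emph{Step 3: both sides are constant.}
Modulo $\fm$, the filtrations $\Phi$ and $\Phi(z)$ equal $F$, and $\mathrm{SL}_2$ preserves $F$. By Lemma \ref{l-1}(1), each side of \eqref{e-glue} is therefore a filtration by direct summands which is congruent to $F$ modulo $\fm$.

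Choose a complement of $F^k$ in $H$. The $k$-th step of either side is the graph of a unique linear map from $F^k$ to this complement. The matrix entries of this map lie in $\fm[s]$ for the left side and in $\fm[z]$ for the right side. They agree in $R[s,s^{-1}]$, so they lie in $\fm$.

Both sides are thus constant. Setting $s=0$ on the left and $z=0$ on the right gives $\Phi=w^{-1}\Phi(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{t-2}}
Take $B$, $\pi$ and $\mu$ from Lemma \ref{l-2}. Represent the given class by a form $\omega$ as above. Then
\[
\Phi_\varepsilon=e^{[B]}\Phi(e^{\iota_\pi}F_\mu)=e^{[B]}w^{-1}\Phi(e^\theta F_\mu).
\]
Applying the admissibility of $e^\theta F_\mu$ to $e^\theta\cdot1$ shows that $d\theta\in F_\mu^{-1}$. By Lemma \ref{l-1}(3), $d\theta=d\rho$ for some $\rho\in F^0_\mu$ with coefficients in $\fm$. Since $F_\mu$ is graded, we may take $\rho$ of degree two.

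The form $\Theta=\theta-\rho$ is closed, and $e^\rho$ preserves $F_\mu$. Hence
\[
\Phi(e^\theta F_\mu)=\Phi(e^\Theta F_\mu)=e^{[\Theta]}\Phi_\mu .
\]
Finally, Proposition \ref{p-main} applied to $\mu$ alone gives $w\Phi_\mu=\Phi_\mu$. \qed

\subsection{Proof of Theorem \ref{t-1}}
We first show that
\begin{equation}\label{e-I}
I_\pi=w^{-1}[\theta]\,w .
\end{equation}
Both sides have weight $-2$ in the $\mathrm{SL}_2$-module $\operatorname{End}H$, and $(\ad L)^2$ is injective on that weight space. By \eqref{e-conj}, read in Dolbeault cohomology, $(\ad L)^2I_\pi=2[\theta]$.

The operator $[\theta]$ has weight $2$ and commutes with $L$. If it is nonzero, it generates a copy of the adjoint representation, in which it corresponds to $L$. In the adjoint representation $w^{-1}Lw=-\Lambda$ and $(\ad L)^2(-\Lambda)=2L$. Hence $(\ad L)^2(w^{-1}[\theta]w)=2[\theta]$ too, which proves \eqref{e-I}. Since $wF=F$, we get $e^{tI_\pi}F=w^{-1}e^{t[\theta]}F$.

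Now apply Proposition \ref{p-main} over $\C[t]/t^N$, to $\mu=0$, the bivector $t\pi$ and the K\"ahler form. Write $\theta=\theta_0+\pb f$ with $\theta_0$ harmonic and $f$ of type $(0,1)$. Then $\theta$ differs from the closed form $\theta_0+df$ by a $(1,1)$-form, and multiplication by a $(1,1)$-form preserves $F$. So $\Phi(e^{t\theta}F)=e^{t[\theta]}F$, and therefore
\[
\psi(t)F=e^{tI_\pi}F\mod t^N,
\]
with $\psi(t)$ as in \eqref{e-poly}. The polynomial $e^{-tI_\pi}\psi(t)$ thus preserves $F$ modulo every power of $t$. Hence it preserves $F$ for every $t\in\C$. \qed

\begin{corollary}\label{c-massey}
For all $a,b\geq1$ we have $P\,\iota_\pi^a\,(\pb^*G[\p,\iota_\pi])^b\,i=0$.
\end{corollary}

\begin{proof}
The term of \eqref{e-poly} with indices $(a,b)$ has bidegree $(-2a-b,-b)$. The terms with $a=0$ and $b>0$ vanish, since $P\eta=0$. So $\psi(t)-1$ strictly lowers $p-q$, and so does $e^{tI_\pi}-1$. An automorphism of this form is determined by the image of $F$. Hence $\psi(t)=e^{tI_\pi}$, and it remains to compare bidegrees.
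\end{proof}

\begin{proof}[Proof of Corollary \ref{c-1}]
The operator $I_\pi$ strictly lowers $p-q$, so each of (1) and (2) is equivalent to $I_\pi=0$. By \eqref{e-I} this is equivalent to (3). Again by \eqref{e-I}, $w$ identifies $I_\pi\colon H^{2,0}\to H^{0,0}$ with the multiplication $[\theta]\colon H^{n,n-2}\to H^{n,n}$. By Serre duality the latter vanishes exactly when $[\theta]=0$.
\end{proof}

\subsection{Proof of Corollary \ref{c-2}}
Put $\theta_\alpha=\frac12\iota_\pi\alpha^2$ and $\varepsilon=t(\pi+\mu_\alpha+\theta_\alpha)$. As in \eqref{e-conj}, $e^{\iota_\varepsilon}F=e^\alpha e^{t\iota_\pi}F$. So $\varepsilon$ is a generalized deformation over every ring $\C[t]/t^N$.

The operators $I_\pi$, $K_\alpha$ and $[\theta_\alpha]$ commute, because they are induced by commuting maps of the Dolbeault complex. Theorem \ref{t-1} gives
\[
\Phi_\varepsilon=e^{[\alpha]}e^{tI_\pi}F=e^{t[\theta_\alpha]}e^{tI_\pi}e^{tK_\alpha}F .
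\]
The recursion in Lemma \ref{l-2}, carried out over $\C[[t]]$, produces $B$ and a deformation $\mu(t)=t\mu_\alpha+O(t^2)$. By Theorem \ref{t-2},
\[
\Phi_\varepsilon=e^{[B]}e^{Q}\Phi_{\mu(t)},
\]
where $Q=w^{-1}[\Theta]w$ has degree $-2$. Put $b=[B]-t[\theta_\alpha]$, a class with coefficients in $H^{0,2}$. Then
\[
e^be^Q\Phi_{\mu(t)}=e^{tI_\pi}e^{tK_\alpha}F .
\]
Step $0$ of the left side contains $e^b$. The operators $I_\pi$ and $K_\alpha$ annihilate $H^{0,\bullet}$, so $e^b\in F^0$. This forces $b=0$.

We are left with $e^Q\Phi_{\mu(t)}=e^{tI_\pi}e^{tK_\alpha}F$. The filtrations $\Phi_{\mu(t)}$ and $e^{tK_\alpha}F$ are graded by degree, while $Q$ and $I_\pi$ lower the degree. Passing to the quotients $H^{\leq m}/H^{<m}$ gives $\Phi_{\mu(t)}=e^{tK_\alpha}F$. \qed

\section{Singular Poisson varieties}\label{s-5}

Let $X$ be projective and $[\omega]$ rational. Let $(M,F_\bullet M)$ be the filtered left $\mathcal D_X$-module underlying a polarizable pure Hodge module. We call $M$ \emph{Poisson} if every local Hamiltonian vector field preserves each $F_lM$.

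\begin{lemma}
The intersection Hodge module $M$ of an irreducible Poisson subvariety $Y$ is Poisson.
\end{lemma}

\begin{proof}
A Hamiltonian vector field $\xi$ is tangent to $Y$. Its flow defines a local automorphism $(x,\tau)\mapsto(\varphi_\tau(x),\tau)$ of $X\times\C$ which preserves $Y\times\C$. The intersection Hodge module is canonical, so this automorphism preserves the filtered module $M\boxtimes\cO_\C$ attached to $Y\times\C$. The vector field $\p_\tau$ preserves the filtration of this module. Hence so does its transform $\p_\tau+\xi$, and therefore so does $\xi$.
\end{proof}

Let $A_M$ be the complex of smooth forms on $X$ with values in $M$, with differential $d=\nabla+\pb$. Its cohomology $H_M$ is the de Rham cohomology of $M$. For the module in the lemma, $H_M=I\!H^\bullet(Y)$ up to a shift. Fold the Hodge filtration of $A_M$ as before:
\[
F^kA_M=\sum_{p-q-2l\geq k,\ \ p-q\equiv k\ (2)}A^{p,q}(F_lM).
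\]
We use two results of Saito \cite[Th\'eor\`eme 5.3.1]{Sai}.
\begin{itemize}
\item The differential of $A_M$ is strict for the Hodge filtration.
\item The map $L^j\colon H_M^{n-j}\to H_M^{n+j}(j)$ is an isomorphism of Hodge structures for every $j\geq0$.
\end{itemize}

The filtration $F$ is exhaustive and vanishes for large $k$. By strictness we can therefore choose splittings adapted to it. They give maps $i,P,\eta$ that satisfy \eqref{e-contr} and have the properties listed after it. So Lemma \ref{l-1} holds for $A_M$. By the second result, $\mathrm{SL}_2$ acts on $H_M$ and preserves $F$. We write $w_M$ for the Weyl element.

Suppose that $M$ is Poisson. Since $\nabla$ is flat and $[\pi,\pi]=0$, the Cartan calculus gives
\[
e^{-t\iota_\pi}d\,e^{t\iota_\pi}=d+t[\nabla,\iota_\pi].
\]
In local coordinates $z_j$, the operator $[\nabla,\iota_\pi]$ is the sum of an $\cO$-linear term and $\pm\sum_j\iota_{\p/\p z_j}\nabla_{\xi_j}$, where $\xi_j$ is the Hamiltonian vector field of $z_j$. It lowers $p$ by one and preserves $q$ and $l$. Hence $d$ maps $e^{t\iota_\pi}F^k$ to $e^{t\iota_\pi}F^{k-1}$. We define $\Phi_{t\pi}(M)$ to be the period of $e^{t\iota_\pi}F$. Theorem \ref{t-3} is a special case of the next statement.

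\begin{thm}
If $M$ is Poisson, then $\Phi_{t\pi}(M)=w_M^{-1}e^{t[\theta]}F$ for every $t\in\C$.
\end{thm}

\begin{proof}
The proof of Proposition \ref{p-main}, for $\mu=0$, uses the following facts and nothing else:
\begin{itemize}
\item Lemma \ref{l-1} and the identity \eqref{e-conj};
\item multiplication by $\omega$ commutes with $d$, and both it and $s^{\deg}$ preserve $F$;
\item the action of $\mathrm{SL}_2$ on cohomology preserves $F$.
\end{itemize}
All of them hold for $A_M$. Thus $\Phi_{t\pi}(M)=w_M^{-1}\Phi(e^{t\theta}F)$ modulo every power of $t$.

The form $\theta$ differs from a closed form of class $[\theta]$ by a $(1,1)$-form, and multiplication by a $(1,1)$-form preserves $F$ on $A_M$. So $\Phi(e^{t\theta}F)=e^{t[\theta]}F$. Formula \eqref{e-poly}, with $\nabla$ in place of $\p$, shows that $\Phi_{t\pi}(M)$ is the image of $F$ under a unipotent automorphism that is polynomial in $t$. We conclude as in the proof of Theorem \ref{t-1}.
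\end{proof}

\section{Relation to the index theorem}\label{s-6}

By \cite{CFW}, the character map sends a class in $K$-theory to its Chern character multiplied by a fixed characteristic class. For a holomorphic vector bundle on $X$ the result is a class $v\in\bigoplus_pH^{p,p}$. A necessary condition for the bundle to deform with the quantization is that $v$ remain in step $0$ of the Hodge filtration. A priori this imposes a new equation at each order in $t$. By Theorem \ref{t-1} the first equation implies all the others.

\begin{corollary}
Let $v\in\bigoplus_pH^{p,p}$. The following are equivalent: $v\in\Phi^0_{t\pi}$ for all $t$; $v\in\Phi^0_{t\pi}$ for one $t\neq0$; $I_\pi v=0$; $[\theta]\wedge wv=0$.
\end{corollary}

\begin{proof}
We have $v\in\Phi^0_{t\pi}$ exactly when $e^{-tI_\pi}v\in F^0$. The component of $e^{-tI_\pi}v$ with $p-q=-2j$ is $(-t)^jI_\pi^jv/j!$. This gives the equivalence of the first three conditions. The last one follows from \eqref{e-I}.
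\end{proof}

The Tamarkin--Tsygan index formula of \cite{CFW} pairs the class $v$ with $e^{\iota_\pi/u}\Omega$, where $\Omega$ is an invariant volume form. Suppose that $X$ has a holomorphic volume form $\Omega$. Each $\iota_\pi^j\Omega$ is holomorphic, hence closed, so the class of $e^{t\iota_\pi}\Omega$ is $e^{tI_\pi}[\Omega]$.

For $x$ of degree $m$, let $\langle x,y\rangle=(-1)^{m(m-1)/2}\int_Xx\wedge y$ be the Mukai pairing. The operators $L$ and $\sh$ are skew for this pairing, hence so is $\Lambda$, and $w$ is an isometry. The class $[\Omega]$ is primitive of degree $n$, so $w$ fixes it. Formula \eqref{e-I} now gives
\[
\bigl\langle v,\,e^{t\iota_\pi}\Omega\bigr\rangle
=\bigl\langle wv,\,e^{t[\theta]}\Omega\bigr\rangle .
\]
Thus the holomorphic index pairing of the quantization is the period integral of the dual gerbe, evaluated on the dual class $wv$.

\end{document}
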